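\documentclass[reqno,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\dist}{\operatorname{dist}}

\title[A short proof of BCC stability]
 {\bfseries A short proof of sharp stability of the BCC quantizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the stability theorem of Luo and Xie for the
quantization energy of the body-centered cubic lattice. It covers the optimal
Hessian constant \(1/96\), the list of equality modes, and nonlinear stability
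with a radius common to all periods. The original argument checks the signs of
\(508\) integer coefficients arising from a determinant. We replace this
computation by one trigonometric identity and one application of the
Cauchy--Schwarz inequality. Every step can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction and main result}
A quantizer is a discrete set of sites, and its energy is the integral of the
squared distance to that set. This paper concerns the behavior of the energy
when the sites of the body-centered cubic lattice (BCC) are displaced
periodically.

Put
\[
 \Lambda=\Z^3\cup\bigl(\Z^3+(\tfrac12,\tfrac12,\tfrac12)\bigr),
 \qquad
 \mathcal R=\{\tfrac12(1,\pm1,\pm1)\}.
\]
Fix a sublattice \(\Gamma\subset\Lambda\) of finite index \(N\). For a
\(\Gamma\)-periodic field \(u:\Lambda\to\R^3\), write
\(\delta_ru_p=u_{p+r}-u_p\) and define
\begin{gather*}
 E_\Gamma(u)=\int_{\R^3/\Gamma}
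 \dist\bigl(z,\{p+u_p:p\in\Lambda\}\bigr)^2\,dz,\\
 D_\Gamma(u)=\sum_p\sum_{r\in\mathcal R}|\delta_ru_p|^2,
 \qquad
 \eta(u)=\max_{p\in\Lambda,\ r\in\mathcal R}|\delta_ru_p|.
\end{gather*}
Throughout, sums over \(p\) run over \(\Lambda/\Gamma\). The Fourier
coefficients of \(u\) are
\[
 \widehat u(k)=N^{-1/2}\sum_pe^{-\ii k\cdot p}u_p,
 \qquad k\in\Gamma^*/\Lambda^*,
\]
where \(\Gamma^*=\{k:k\cdot\Gamma\subset2\pi\Z\}\), and likewise for
\(\Lambda^*\).

Among three-dimensional lattices of given covolume, BCC has the least energy,
by a theorem of Barnes and Sloane \cite{BarnesSloane}. Other powers of the
distance are treated by Bourne, Cagnetti and Roper \cite{BCR} and by Luo
\cite{Luo}. Gersho \cite{Gersho} conjectured that the BCC cell stays optimal
when the lattice constraint is removed; see \cite{DuWang} for computations and
\cite{DuFaberGunzburger} for background on centroidal Voronoi tessellations.

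The Hessian of the energy is given by integrals over the Voronoi faces
\cite{Liu,Ruscher}. Luo and Xie \cite{LuoXie} evaluated it at BCC and found its
best coercivity constant. Independently, Ayd{\i}n and Iacobelli
\cite{AydinIacobelli} computed the second variation using representation
theory, and proved local minimality of BCC for a continuum limit of the energy.
The passage from a Fourier stability bound to nonlinear stability is standard
for atomistic models \cite{HudsonOrtner,OrtnerTheil}.

Our aim is a simpler proof of the following result, which is
\cite[Theorem 1.1]{LuoXie} together with the classification
\cite[Proposition 3.1]{LuoXie} to which that theorem refers.

\begin{theorem}[Luo--Xie]\label{thm:main}
Let \(\Gamma\subset\Lambda\) have finite index \(N\), and let \(u,v\) be
\(\Gamma\)-periodic.
\begin{enumerate}
\item[(i)] We have \(E_\Gamma(0)=19N/256\) and
\begin{equation}\label{eq:sharp}
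 D^2E_\Gamma(0)[v,v]\geq\frac1{96}D_\Gamma(v).
\end{equation}
No larger constant is valid for all \(\Gamma\).
\item[(ii)] Equality holds in \eqref{eq:sharp} if and only if every
\(k=2x\notin\Lambda^*\) with \(\widehat v(k)\ne0\) satisfies, after a
permutation of the axes,
\[
 \cos x_3=\varepsilon\in\{-1,1\},\quad
 \cos x_2=\varepsilon\cos x_1,\quad
 \widehat v(k)\in\mathbb C\,(\sin x_1,-\varepsilon\sin x_2,0).
\]
\item[(iii)] There is \(\eta_0>0\), not depending on \(\Gamma\), such that
\(\eta(u)\leq\eta_0\) implies
\[
 D^2E_\Gamma(u)[v,v]\geq\frac1{192}D_\Gamma(v),\qquad
 E_\Gamma(u)-E_\Gamma(0)\geq\frac1{384}D_\Gamma(u).
\]
Such a field \(u\) is stationary, or has energy \(E_\Gamma(0)\), only if it is
constant; constant fields have both properties.
\end{enumerate}
\end{theorem}

The difficulty lies in \eqref{eq:sharp}, which amounts to the nonnegativity of
a \(3\times3\) trigonometric matrix. In \cite{LuoXie}, the determinant of this
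matrix is expanded as a polynomial of degree nine on each of two branches. The
two polynomials are rewritten in nonnegative bases, and the signs of \(343\)
and \(165\) coefficients are verified. The equality modes are then found by
factoring the determinant on the boundary.

We now describe the reduction that replaces this computation. For
\(x,a\in\R^3\), let \(s_i=\sin x_i\), \(c_i=\cos x_i\), and
\begin{equation}\label{eq:q}
 q(a)=\sum_is_i^2a_i^2+2\sum_{i<j}s_is_jc_\ell\,a_ia_j,
 \qquad
 \Delta=c_1^2+c_2^2+c_3^2-2c_1c_2c_3-1,
\end{equation}
where \(\{i,j,\ell\}=\{1,2,3\}\). The symbol of \(96D^2E_\Gamma(0)-D_\Gamma\)
at \(k=2x\) turns out to be
\begin{equation}\label{eq:Q}
 Q_x(a)=33\,q(a)+8\sum_{i<j}q(a_je_i+a_ie_j)+9\Delta|a|^2.
\end{equation}
The form \(q\) can be indefinite, but each of the three forms
\(q(a)+\Delta a_j^2\) is a sum of two squares. This fact alone yields
\(Q_x(a)\geq\frac6{41}|\Delta||a|^2\). In particular, equality can occur only
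when \(\Delta=0\), and there the equality modes solve a linear system.

Formula \eqref{eq:Q} extends to all frequencies the long-wave identity
\[
 Q_x(a)=33(x\cdot a)^2+8\sum_{i<j}(x_ia_j+x_ja_i)^2+O(|x|^4|a|^2),
\]
which appears in the proof of \cite[Lemma 4.1]{LuoXie} and suggested our
decomposition. The new parts of this paper are \eqref{eq:Q},
Lemma~\ref{lem:symbol}, and the proof of Proposition~\ref{prop:zeros}. The
geometric preparation and the final perturbation step follow \cite{LuoXie} in a
shortened form; they are proved in full, and no result of that paper is assumed.
We do not reprove its Theorems 1.2--1.5. They depend on the determinant
computation at most through the statements proved here, so
\cite[Appendix A]{LuoXie} is no longer needed for them either.

Section~\ref{sec:geometry} localizes the energy and computes its Hessian at BCC.
Section~\ref{sec:fourier} proves the inequality for \(Q_x\), finds its zeros,
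and deduces Theorem~\ref{thm:main}.

\section{Cell geometry and the second variation}\label{sec:geometry}
The goal of this section is the following formula, which is
\cite[Proposition 2.1]{LuoXie}.

\begin{proposition}[Hessian at BCC]\label{prop:bond}
We have \(E_\Gamma(0)=19N/256\), \(DE_\Gamma(0)=0\), and
\begin{equation}\label{eq:bond}
\begin{split}
 96\,D^2E_\Gamma(0)[v,v]
 ={}&\frac14\sum_p\sum_{i=1}^3
 \bigl(25(e_i\cdot\delta_{e_i}v_p)^2-|\delta_{e_i}v_p|^2\bigr)\\
 &+\frac18\sum_p\sum_{r\in\mathcal R}
 \bigl(41(2r\cdot\delta_rv_p)^2-15|\delta_rv_p|^2\bigr).
\end{split}
\end{equation}
\end{proposition}

To justify the differentiation, we first write the energy as a sum of smooth
cell terms. Set
\[
 \mathcal N_+=\mathcal R\cup\{e_1,e_2,e_3\},\qquad
 \mathcal N=\mathcal N_+\cup(-\mathcal N_+),\qquad
 d_p(u)=(\delta_ru_p)_{r\in\mathcal N}.
\]
Each \(e_i\) is the sum or difference of two distinct elements of
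\(\mathcal R\). Hence \(|\delta_{e_i}u_p|\leq2\eta(u)\) and
\(\sum_p|\delta_{e_i}u_p|^2\leq2D_\Gamma(u)\), so that, in the Euclidean norm,
\begin{equation}\label{eq:array}
 \|d_p(u)\|\leq6\eta(u),\qquad \sum_p\|d_p(u)\|^2\leq14D_\Gamma(u).
\end{equation}
For \(d\in(\R^3)^{\mathcal N}\), define
\[
 K(d)=\{y:(r+d_r)\cdot y\leq\tfrac12|r+d_r|^2\text{ for all }r\in\mathcal N\},
 \qquad \Phi(d)=\int_{K(d)}|y|^2\,dy.
\]
The set \(V=K(0)\) is the truncated octahedron whose \(24\) vertices are the
permutations of \((0,\pm\frac14,\pm\frac12)\). It has volume \(1/2\) and
circumradius \(\sqrt5/4<3/5\).

\begin{lemma}[Localization]\label{lem:local}
There is \(\eta_1>0\), not depending on \(\Gamma\), with the following
properties. For \(\|d\|<6\eta_1\), the polytope \(K(d)\) has the combinatorial
type of \(V\), and its vertices and \(\Phi(d)\) are smooth in \(d\). For
\(\eta(u)<\eta_1\), the Voronoi cell of \(p+u_p\) is \(p+u_p+K(d_p(u))\), and
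\begin{equation}\label{eq:local}
 E_\Gamma(u)=\sum_p\Phi(d_p(u)).
\end{equation}
\end{lemma}

\begin{proof}
At each vertex of \(V\), three inequalities with independent normals are
equalities and the other eleven are strict. For small \(d\), the same three
equations therefore define a vertex of \(K(d)\), smooth in \(d\), at which the
other eleven stay strict. Vertices that were adjacent in \(V\) still share two
planes, so they remain adjacent. This accounts for all three edges at each of
the \(24\) vertices. The graph of \(K(d)\) is connected, so there are no other
vertices or edges. Thus \(K(d)\) is a polytope of the same type as \(V\), and it
lies in the ball \(|y|<3/5\) for small \(d\). Integrating over a fixed
triangulation shows that \(\Phi\) is smooth.

Three elements of \(\mathcal R\) form a basis of \(\Lambda\). Consequently there
is an absolute constant \(\kappa\) such that every \(r\in\Lambda\) is a sum of
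at most \(\kappa|r|\) vectors from \(\pm\mathcal R\), and
\(|\delta_ru_p|\leq\kappa\eta(u)|r|\). Take \(\kappa\eta_1\leq1/10\). A nonzero
\(r\in\Lambda\setminus\mathcal N\) has \(|r|\geq\sqrt2\), so the site
\(p+r+u_{p+r}\) is at distance at least \(\frac9{10}\sqrt2>\frac65\) from
\(p+u_p\). Their bisector therefore misses \(p+u_p+K(d_p(u))\), and this
polytope is the Voronoi cell. The cells indexed by \(\Lambda/\Gamma\) tile
\(\R^3/\Gamma\), which gives \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bond}]
The face of \(V\) with normal \(r\) is centered at \(r/2\). It is a square if
\(r=\pm e_i\) and a regular hexagon if \(r\in\pm\mathcal R\), with side \(h\),
\(h^2=1/8\). Write its points as \(r/2+y\) and its area as \(\alpha_r|r|\).
The mean of \(|y|^2\) is \(h^2/6\) on the square and \(5h^2/12\) on the hexagon.
By rotational symmetry, \(y\) has mean zero and \(yy^T\) has mean
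\(\beta_r(I-rr^T/|r|^2)\), where
\[
 (|r|^2,\alpha_r,\beta_r)=
 \begin{cases}
 (1,\frac18,\frac1{96}),&r=\pm e_i,\\[2pt]
 (\frac34,\frac38,\frac5{192}),&r\in\pm\mathcal R.
 \end{cases}
\]
Since \(\operatorname{div}(|z|^2z)=5|z|^2\), we obtain
\[
 \frac{E_\Gamma(0)}N
 =\frac1{10}\sum_{r\in\mathcal N}\alpha_r|r|^2
 \Bigl(\frac{|r|^2}4+2\beta_r\Bigr)
 =\frac{26}{1280}+\frac{69}{1280}=\frac{19}{256}.
\]

Let \(V_p(t)\) be the Voronoi cell of \(p+tv_p\). The squared distance is
locally Lipschitz in \(t\), and almost every point has a unique nearest site.
Differentiation under the integral gives
\[
 \frac d{dt}E_\Gamma(tv)=2\sum_p\int_{V_p(t)}(p+tv_p-z)\cdot v_p\,dz.
\]
This vanishes at \(t=0\), because \(V=-V\). Next, differentiate the equation of
the bisector between \(p+tv_p\) and \(p+r+tv_{p+r}\). At \(t=0\), the common
face \(F_{p,r}\) moves in the direction of \(r\) with speed \(b/|r|\), where,
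for \(z=p+r/2+y\),
\[
 b=(z-p)\cdot v_p-(z-p-r)\cdot v_{p+r}
 =\tfrac12r\cdot(v_p+v_{p+r})-y\cdot\delta_rv_p.
\]
We apply the transport formula and add the two contributions of each face.
As \(2|V|=1\), the result is
\[
 D^2E_\Gamma(0)[v,v]=\sum_p|v_p|^2
 -\sum_p\sum_{r\in\mathcal N_+}\frac2{|r|}\int_{F_{p,r}}b^2.
\]
The face moments give
\[
 \frac2{|r|}\int_{F_{p,r}}b^2
 =\frac{\alpha_r}2\bigl(r\cdot(v_p+v_{p+r})\bigr)^2
 +2\alpha_r\beta_r\Bigl(|\delta_rv_p|^2-\frac{(r\cdot\delta_rv_p)^2}{|r|^2}\Bigr).
\]
By the parallelogram law and periodicity,
\[
 \sum_p\bigl(r\cdot(v_p+v_{p+r})\bigr)^2
 =\sum_p\bigl(4(r\cdot v_p)^2-(r\cdot\delta_rv_p)^2\bigr).
\]
Since \(2\sum_{r\in\mathcal N_+}\alpha_rrr^T=\frac14I+\frac34I=I\), the terms
\((r\cdot v_p)^2\) cancel \(\sum_p|v_p|^2\). What remains is
\[
 D^2E_\Gamma(0)[v,v]=\sum_p\sum_{r\in\mathcal N_+}\alpha_r
 \Bigl[\Bigl(\frac12+\frac{2\beta_r}{|r|^2}\Bigr)(r\cdot\delta_rv_p)^2
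 -2\beta_r|\delta_rv_p|^2\Bigr].
\]
Inserting the values of \(\alpha_r\) and \(\beta_r\) proves \eqref{eq:bond}.
\end{proof}

\section{Sharp coercivity and uniform stability}\label{sec:fourier}
This section contains the proof of Theorem~\ref{thm:main}. Its core is the
following estimate for the form \eqref{eq:Q}. Note that \(q\), \(\Delta\) and
\(Q_x\) are unchanged when the coordinates of \(x\) and \(a\) are permuted
simultaneously.

\begin{lemma}[Lower bound for the symbol]\label{lem:symbol}
For all \(x,a\in\R^3\),
\[
 Q_x(a)\geq\frac6{41}|\Delta|\,|a|^2.
\]
\end{lemma}

The proof uses the linear form
\[
 L(a)=s_1a_1+s_2e^{\ii x_3}a_2+\ii(c_1-c_2e^{\ii x_3})a_3.
\]
Up to a factor of modulus two, \(L(a)\) is the divergence of the affine
interpolant of the wave \(e^{2\ii x\cdot p}a\) on the Delaunay tetrahedron with
vertices \(0\), \(e_1\), \(\frac12(1,\pm1,1)\). This interpretation explains
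the choice of \(L\), but is not needed below.

\begin{proof}
Let \(g_1,g_2,g_3\) be the coefficients of \(L\). Then
\begin{gather*}
 |g_1|^2=s_1^2,\qquad |g_2|^2=s_2^2,\qquad
 |g_3|^2=c_1^2+c_2^2-2c_1c_2c_3=s_3^2+\Delta,\\
 \operatorname{Re}(g_1\bar g_2)=s_1s_2c_3,\qquad
 \operatorname{Re}(g_1\bar g_3)=s_1s_3c_2,\qquad
 \operatorname{Re}(g_2\bar g_3)=s_2s_3c_1.
\end{gather*}
Hence
\begin{equation}\label{eq:square}
 q(a)+\Delta a_3^2=|L(a)|^2.
\end{equation}
By symmetry, \(q(a)\geq-\Delta a_j^2\) for \(j=1,2,3\). In particular,
\emph{\(q\) is nonnegative on every vector with a zero coordinate}. This applies
to the three terms of the middle sum in \eqref{eq:Q}.

Suppose that \(\Delta\leq0\). Averaging over \(j\) gives
\(q(a)\geq\frac13|\Delta||a|^2\), and so \(Q_x(a)\geq(11-9)|\Delta||a|^2\).

Suppose that \(\Delta>0\) and \(a\ne0\). Permute the axes so that
\(|a_3|\leq|a_1|\leq|a_2|\), and put
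\[
 w=(a_2,a_1,0),\qquad b=a-\frac{a_1}{a_2}\,w.
\]
Then \(b_1=0\) and \(b_3=a_3\), so \(q(b)\geq0\). By \eqref{eq:square}, the
bound \(|a_1/a_2|\leq1\), and the Cauchy--Schwarz inequality,
\begin{align*}
 \Delta a_3^2\leq|L(b)|^2
 &\leq\bigl(|L(a)|+|L(w)|\bigr)^2
 \leq\Bigl(\frac1{33}+\frac18\Bigr)\bigl(33|L(a)|^2+8|L(w)|^2\bigr)\\
 &=\frac{41}{264}\bigl(33q(a)+8q(w)+33\Delta a_3^2\bigr).
\end{align*}
Thus \(33q(a)+8q(w)\geq-\frac{1089}{41}\Delta a_3^2\). We drop the other two
terms of the middle sum and use \(a_3^2\leq|a|^2/3\), obtaining
\[
 Q_x(a)\geq\Bigl(9-\frac{363}{41}\Bigr)\Delta|a|^2=\frac6{41}\Delta|a|^2.
 \qedhere
\]
\end{proof}

The lemma also locates the zeros of \(Q_x\). Put \(C=c_1c_2c_3\) and
\(S=s_1^2+s_2^2+s_3^2\), so that
\begin{equation}\label{eq:CS}
 2(1-C)=S+\Delta.
\end{equation}

\begin{proposition}[Zeros of the symbol]\label{prop:zeros}
Let \(C\ne1\) and \(a\in\R^3\setminus\{0\}\). Then \(Q_x(a)=0\) if and only if,
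after a permutation of the axes,
\begin{equation}\label{eq:zeros}
 c_3=\varepsilon\in\{-1,1\},\qquad c_2=\varepsilon c_1,\qquad
 a\in\R\,(s_1,-\varepsilon s_2,0).
\end{equation}
In that case \(s_1^2=s_2^2>0\), so the line containing \(a\) is determined by
\(x\).
\end{proposition}

\begin{proof}
Assume \(Q_x(a)=0\). Lemma~\ref{lem:symbol} forces \(\Delta=0\), and then
\(q=|L|^2\) by \eqref{eq:square}. Hence \(L\) vanishes on \(a\) and on
\[
 (a_2,a_1,0),\qquad (a_3,0,a_1),\qquad (0,a_3,a_2).
\]
The form \(q\) has trace \(S=2(1-C)>0\), so \(L\ne0\) and these three vectors
are dependent. Their determinant is \(-2a_1a_2a_3\); thus we may assume
\(a_3=0\). The last two vectors are now \(a_1e_3\) and \(a_2e_3\), whence
\(s_3^2=q(e_3)=0\). With \(c_3=\varepsilon\in\{-1,1\}\), the definitions
\eqref{eq:q} reduce to
\begin{equation}\label{eq:reduced}
 \Delta=(c_1-\varepsilon c_2)^2,\qquad q(b)=(s_1b_1+\varepsilon s_2b_2)^2.
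\end{equation}
Therefore \(c_2=\varepsilon c_1\) and \(s_1^2=s_2^2=1-C>0\), and \(q(a)=0\)
gives the last condition in \eqref{eq:zeros}. Conversely, under
\eqref{eq:zeros}, formula \eqref{eq:reduced} shows that every term of
\eqref{eq:Q} vanishes.
\end{proof}

It remains to identify \(Q_x\) with the symbol and to return to the nonlinear
energy.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(k=2x\) and \(m_r=|e^{\ii k\cdot r}-1|^2=2-2\cos(k\cdot r)\). For
\(a\in\R^3\), abbreviate
\[
 T=\sum_is_i^2a_i^2,\qquad P=\sum_{i<j}s_is_jc_\ell\,a_ia_j.
\]
If \(r=\sigma/2\in\mathcal R\), then
\[
 \cos(k\cdot r)=C-\sum_{i<j}\sigma_i\sigma_js_is_jc_\ell,\qquad
 (2r\cdot a)^2=|a|^2+2\sum_{i<j}\sigma_i\sigma_ja_ia_j.
\]
The functions \(1,\sigma_1\sigma_2,\sigma_1\sigma_3,\sigma_2\sigma_3\) are
orthonormal for the average over the four choices of \(\sigma\). Hence
\[
 m_{e_i}=4s_i^2,\qquad
 \frac18\sum_{r\in\mathcal R}m_r=1-C,\qquad
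 \frac18\sum_{r\in\mathcal R}m_r(2r\cdot a)^2=(1-C)|a|^2+2P.
\]
By \eqref{eq:bond} and \eqref{eq:CS}, the symbol of
\(96D^2E_\Gamma(0)-D_\Gamma\) is the real quadratic form
\[
 25T-S|a|^2+(41-15-8)(1-C)|a|^2+82P=25T+82P+(8S+9\Delta)|a|^2.
\]
This equals \(Q_x(a)\), because \(q(a)=T+2P\) and
\(\sum_{i<j}q(a_je_i+a_ie_j)=S|a|^2-T+2P\). Parseval's identity now reads
\[
 96D^2E_\Gamma(0)[v,v]-D_\Gamma(v)
 =\sum_{k\in\Gamma^*/\Lambda^*}
 \Bigl(Q_{k/2}\bigl(\operatorname{Re}\widehat v(k)\bigr)
 +Q_{k/2}\bigl(\operatorname{Im}\widehat v(k)\bigr)\Bigr).
\]
Lemma~\ref{lem:symbol} gives \eqref{eq:sharp}. Since \(\mathcal R\) generates
\(\Lambda\), we have \(C=1\) exactly when \(k\in\Lambda^*\), and then the symbol
is zero. Thus Proposition~\ref{prop:zeros} gives (ii). For \(\Gamma=2\Z^3\),
the nonconstant field \(v_p=(-1)^{p_1+p_2}(1,-1,0)\) has the single frequency
\(k=(\pi,\pi,0)\) and satisfies the condition in (ii). So \(1/96\) cannot be
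increased. The value of \(E_\Gamma(0)\) was found in
Proposition~\ref{prop:bond}, and (i) is proved.

For (iii), use the continuity of \(D^2\Phi\) to choose \(0<\eta_0<\eta_1\) with
\[
 \|D^2\Phi(d)-D^2\Phi(0)\|_{\mathrm{op}}\leq\frac1{14\cdot192}
 \qquad\text{for }\|d\|\leq6\eta_0.
\]
This choice does not involve \(\Gamma\). If \(\eta(u)\leq\eta_0\), then
\eqref{eq:local}, \eqref{eq:array} and \eqref{eq:sharp} yield
\[
 D^2E_\Gamma(u)[v,v]\geq D^2E_\Gamma(0)[v,v]-\frac1{192}D_\Gamma(v)
 \geq\frac1{192}D_\Gamma(v).
\]
In particular, \(f(t)=E_\Gamma(tu)\) satisfies \(f''\geq D_\Gamma(u)/192\) on
\([0,1]\), while \(f'(0)=0\). Integrating once and twice, we find
\[
 DE_\Gamma(u)[u]\geq\frac1{192}D_\Gamma(u),\qquad
 E_\Gamma(u)-E_\Gamma(0)\geq\frac1{384}D_\Gamma(u).
\]
If \(u\) is stationary or \(E_\Gamma(u)=E_\Gamma(0)\), it follows that
\(D_\Gamma(u)=0\), so \(u\) is constant. The converse follows from
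\(DE_\Gamma(0)=0\) and translation invariance.
\end{proof}

\end{document}
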